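\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\qi}{q_{\mathrm{ins}}}
\newcommand{\qp}{q_{\mathrm{perm}}}

\begin{document}

\title{The Optimal Tradeoff between Field Size and Error Correction for Reed--Solomon Codes under Permutations, Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must the field be if a Reed--Solomon (RS) code of length $n$ is to correct $n-N$ insertions and deletions? For dimension two and the extreme value $N=3$ the answer is known to be $\Theta(n^3)$. We answer the question for all remaining values: for every $4\le N\le n$ the minimum field size is $\Theta(n+n^2/N^2)$. If the adversary may also permute the codeword, the minimum is $\Theta(n^2/N)$. The same two formulas hold in every fixed dimension $k$ when $N>8(k-1)^2$, and all our codes are explicit. As an application, we show that fully anonymous secret sharing with privacy threshold $t\ge2$ and reconstruction threshold $8t^2<N\le n/2$ has optimal share length $2\log n-\log N$, up to an additive $O(\log t)$. The lower bound in this application holds for arbitrary schemes.
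\end{abstract}
\thispagestyle{empty}
\newpage

\section{Introduction}

A decoder for substitutions or erasures knows the position of every symbol it receives. Insertions and deletions (insdel errors) take this knowledge away and leave only the order of the surviving symbols. A permutation of the codeword takes away the order as well. The first kind of error arises in DNA storage and wherever synchronization can be lost. The second arises in anonymous secret sharing, where a secret has to be recovered from shares that do not say who owned them.

For Reed--Solomon codes, the ability to withstand such errors depends on the evaluation points, and good evaluation points need room. It is convenient to write the number of errors as $n-N$, so that a decoder facing only deletions sees at least $N$ symbols. A linear code of dimension $k$ requires $N\ge 2k-1$ \cite{CGHL}, and RS codes reach this limit over large fields \cite{CST23}. At the other end, fields of linear size suffice when $N-2k$ is a constant fraction of $n$ \cite{CGLZ}. This leaves the question of what happens in between: how does the minimum field size depend on $N$?

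We determine this dependence completely for $k=2$, both with and without permutations. For every larger fixed $k$ we determine it for all but a bounded number of values of $N$.

\subsection{Basic definitions and notation}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Constants hidden by $O$, $\Omega$ and $\Theta$ are absolute unless we say otherwise. A code is \emph{explicit} if it can be computed deterministically in time polynomial in its length.

\begin{defi}
Let $\bm\alpha=(\alpha_1,\dots,\alpha_n)$ be a vector of distinct elements of $\F_q$, and let $k\le n$. The $[n,k]_q$ RS code with evaluation vector $\bm\alpha$ consists of the words $c_f=(f(\alpha_1),\dots,f(\alpha_n))$, where $f\in\F_q[x]$ has degree less than $k$.
\end{defi}

For two words $u,v$, let $\lcs(u,v)$ be the length of their longest common subsequence. Let $\com(u,v)$ be the size of the intersection of their multisets of symbols. Clearly $\lcs(u,v)\le\com(u,v)$. For a code $\mathcal C$, we write $\lcs(\mathcal C)$ and $\com(\mathcal C)$ for the maxima over pairs of distinct codewords.

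Two words of length $n$ are at insdel distance $2(n-\lcs(u,v))$. If permutations are free, they are at distance $2(n-\com(u,v))$. This justifies the following definition.

\begin{defi}
A code $\mathcal C$ of length $n$ \emph{corrects $n-N$ insdel errors} if $\lcs(\mathcal C)<N$. It \emph{corrects a permutation and $n-N$ insdel errors} if $\com(\mathcal C)<N$. We denote by $\qi(n,k,N)$ and $\qp(n,k,N)$ the least $q$ for which an $[n,k]_q$ RS code has the first and the second property, respectively.
\end{defi}

For secret sharing we use the strong notion of anonymity that is achieved in \cite{Con}.

\begin{defi}
A \emph{fully anonymous $(t,N,n)$ scheme} over a share alphabet $\Sigma$ assigns to each of at least two secrets a distribution on $\Sigma^n$, such that
\begin{enumerate}
\item for every secret, any $t$ shares are uniformly distributed on $\Sigma^t$;
\item there is a function that always returns the secret when given the unordered multiset of any $N$ shares.
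\end{enumerate}
\end{defi}

\subsection{Related work}

\paragraph{RS codes against insdel errors.}
Cheng, Guruswami, Haeupler and Li \cite{CGHL} proved the half-Singleton bound, which gives the restriction $N\ge2k-1$. Con, Shpilka and Tamo \cite{CST23} showed that $\qi(n,k,2k-1)\le n^{O(k)}$ and that $\qi(n,2,3)=\Omega(n^3)$. In \cite{CST24} they matched the latter bound.

\begin{thm}[\cite{CST23,CST24}]\label{thm:known}
$\qi(n,2,3)=\Theta(n^3)$.
\end{thm}

Con, Guo, Li and Zhang \cite{CGLZ} showed that random RS codes correct $(1-\varepsilon)n-2k+1$ insdel errors over fields of size $n+2^{\mathrm{poly}(1/\varepsilon)}k$. Beelen, Con, Gruica, Montanucci and Yaakobi \cite{BCGMY} studied codes of full length and codes of rate $1/2$. We know of no earlier matching bounds between the extreme case and the range of linear field size. Already for $k=2$ and $N=4$, the best upper bound we are aware of is the $O(n^3)$ inherited from Theorem~\ref{thm:known}. Table~\ref{tab:results} compares these results with ours.

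\paragraph{Permutations and anonymous secret sharing.}
Fully anonymous secret sharing was studied by Eldridge et al.\ \cite{EBG} and by Bishop et al.\ \cite{BGIJL}. Con \cite{Con} considered RS codes against an adversary who permutes a codeword and then applies insdel errors. He showed that $N=2k-1$ is attainable in this model too, and that such codes make Shamir's scheme fully anonymous. We use this connection in Section~\ref{sec:sharing}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Work & $k$ & $N$ & Field size\\
\hline
\cite{CST23} & any & $2k-1$ & $n^{O(k)}$\\
\hline
\cite{CST23,CST24} & $2$ & $3$ & $\Theta(n^3)$\\
\hline
\cite{CGLZ} & any & $\varepsilon n+2k-1$ & $n+2^{\mathrm{poly}(1/\varepsilon)}k$\\
\hline
This work & $2$ & every $N\ge4$ & $\Theta(n+n^2/N^2)$\\
\hline
This work & fixed & every $N>8(k-1)^2$ & $\Theta(n+n^2/N^2)$\\
\hline
\end{tabular}
\caption{Field sizes of $[n,k]_q$ RS codes that correct $n-N$ insdel errors. In the last row the constant in the upper bound depends on $k$.}
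\label{tab:results}
\end{table}

\subsection{Our results}

Together with Theorem~\ref{thm:known}, our first theorem gives the minimum field size of a two-dimensional RS code for every possible number of insdel errors.

\begin{restatable}{thm}{mainTwo}\label{thm:two}
For all $4\le N\le n$,
\[
\qi(n,2,N)=\Theta\!\left(n+\frac{n^2}{N^2}\right)
\qquad\text{and}\qquad
\qp(n,2,N)=\Theta\!\left(\frac{n^2}{N}\right).
\]
Both upper bounds are attained by explicit codes.
\end{restatable}

Thus giving up a single error lowers the field size from cubic to quadratic, and no further constant number of errors lowers the exponent again. Fields of linear size become possible exactly when $N=\Omega(\sqrt n)$ in the insdel model, and when $N=\Omega(n)$ if permutations are allowed. The same picture holds in higher dimensions.

\begin{restatable}{thm}{mainGeneral}\label{thm:general}
Let $k\ge2$ and $8(k-1)^2<N\le n$. Then
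\begin{align*}
\max\left\{n,\frac{n^2}{16N^2}\right\}&\le\qi(n,k,N)\le O\!\left(n+\frac{k^4n^2}{N^2}\right),\\
\frac{n^2}{N}&\le\qp(n,k,N)\le O\!\left(\frac{k^2n^2}{N}\right).
\end{align*}
Both upper bounds are attained by explicit codes.
\end{restatable}

For secret sharing, we show that Shamir's scheme with our evaluation points is essentially optimal among all schemes.

\begin{restatable}{thm}{mainSharing}\label{thm:sharing}
Let $t\ge2$ and $8t^2<N\le n/2$. Every fully anonymous $(t,N,n)$ scheme has $|\Sigma|>n^2/(9N)$. Conversely, there is an explicit such scheme with $|\Sigma|=O(t^2n^2/N)$ and with $|\Sigma|$ possible secrets.
\end{restatable}

\begin{remark}
The natural packing argument gives a weaker lower bound than Theorem~\ref{thm:two}. Each of the $q^2-q$ nonconstant codewords of a two-dimensional code has $\binom nN$ subsequences of length $N$, and no two codewords share one. Hence $(q^2-q)\binom nN\le q^N$, and $q=\Omega_N(n^{N/(N-2)})$. This is tight for $N=3$ and $N=4$. By Theorem~\ref{thm:two}, it has the wrong exponent for every fixed $N\ge5$.
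\end{remark}

\begin{remark}
Our evaluation points lie on curves in a quadratic extension field. Parametrizing evaluation points by a subfield, so that one equation turns into several, is a technique of \cite{BDG,CST24}. In particular, the points $s+\gamma s^{-1}$ of Section~\ref{sec:two} appear in \cite{CST24} with $\gamma$ of degree three. We take $\gamma$ of degree two, where the powers of $\gamma$ can no longer be separated, and argue instead with the product of the roots of a quartic. Choosing points from a coset in order to rule out a product relation is a standard device; see \cite{GGY} for its use in coding theory.
\end{remark}

\subsection{A condition on blocks}

We will build the evaluation vector as a concatenation of blocks, and bound the interaction between any two of them. The next lemma turns such a bound into a bound on the code. It also explains why the two models differ: a matching can use all pairs of blocks, whereas a common subsequence can use only a staircase of them.

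\begin{lemma}\label{lem:blocks}
Let $\mathcal C$ be an $[n,k]_q$ RS code whose evaluation vector lists the sets $B_1,\dots,B_R$ one after the other, each in any order. Let $D\ge k-1$. Suppose that for all distinct nonconstant $f,g$ of degree less than $k$, and all $r,r'\in[R]$,
\[
\bigl|\{(\alpha,\beta)\in B_r\times B_{r'}: f(\alpha)=g(\beta)\}\bigr|\le D.
\]
Then $\lcs(\mathcal C)\le(2R-1)D$ and $\com(\mathcal C)\le R^2D$.
\end{lemma}

\begin{proof}
Let $f\ne g$. If one of them is constant, then the other takes that value at most $k-1$ times, so $\com(c_f,c_g)\le k-1\le D$. Assume that neither is constant.

The number $\com(c_f,c_g)$ is at most the number of pairs $(i,j)$ with $f(\alpha_i)=g(\alpha_j)$, which is at most $R^2D$. A common subsequence is a list of such pairs that increases in both coordinates. Along this list, the pair $(r,r')$ of block numbers is nondecreasing in both coordinates. The sum $r+r'\in\{2,\dots,2R\}$ grows whenever that pair changes. So at most $2R-1$ pairs of blocks occur, and each contributes at most $D$ symbols.
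\end{proof}

\section{Explicit constructions over quadratic extensions}\label{sec:constructions}

This section proves the upper bounds in Theorems~\ref{thm:two} and~\ref{thm:general}. There are two constructions. The first works in every dimension, and for $k=2$ it covers all $N\ge9$. The second is special to $k=2$ and reaches $N=4$.

\subsection{Construction for any dimension}\label{sec:general}

Let $Q$ be a power of a prime $p\ge k$, and fix $\theta\in\F_{Q^2}\setminus\F_Q$. We write $\bar z=z^Q$ for $z\in\F_{Q^2}$. For a rational function $F$ over $\F_{Q^2}$, we write $\bar F$ for the function obtained by conjugating its coefficients. Thus $\overline{F(s)}=\bar F(s)$ when $s\in\F_Q$. For $c\in\F_{Q^2}^*$, put
\[
\varphi_c(s)=cs+\frac1{s-\theta}.
\]
The blocks will be subsets of the curves $\varphi_c(\F_Q)$. We first show that two such curves cannot be carried onto a common curve by polynomials of low degree.

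\begin{lemma}\label{lem:rigid}
Let $f,g\in\F_{Q^2}[x]$ have degrees $1\le m,m'<k$, and let $c,d\in\F_{Q^2}^*$. Assume that one of the following holds:
\begin{enumerate}
\item $c=d$ and $f\ne g$;
\item $c^j\ne d^j$ for all $1\le j<k$.
\end{enumerate}
Then at most $8mm'$ pairs $(s,s')\in\F_Q^2$ satisfy $f(\varphi_c(s))=g(\varphi_d(s'))$.
\end{lemma}

\begin{proof}
We work over an algebraic closure of $\F_Q$. Put $F=f\circ\varphi_c$ and $G=g\circ\varphi_d$. The poles of $F$ are $\theta$ and $\infty$, and the poles of $\bar F$ are $\bar\theta$ and $\infty$. All of them have order $m$. The same holds for $G$ and $\bar G$, with order $m'$.

Every pair that we are counting satisfies both
\begin{equation}\label{eq:pair}
F(s)=G(s')\qquad\text{and}\qquad\bar F(s)=\bar G(s').
\end{equation}
These equations define two curves of bidegree $(2m,2m')$ in $\PP^1\times\PP^1$. If the curves have no common component, then by B\'ezout's theorem they meet in at most $2\cdot2m\cdot2m'=8mm'$ points, and we are done. Suppose therefore that \eqref{eq:pair} has infinitely many solutions. We will show that $F=G$.

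Consider the maps
\[
\Phi=(F,\bar F),\qquad\Psi=(G,\bar G)
\]
from $\PP^1$ to $\PP^1\times\PP^1$. They have finite fibers, and $\Phi(s)=\Psi(s')$ has infinitely many solutions. Their images are irreducible curves with infinitely many common points, so they are the same curve $X$. By L\"uroth's theorem, the normalization of $X$ is a map $\nu:\PP^1\to X$. Hence
\[
\Phi=\nu\circ u,\qquad\Psi=\nu\circ v
\]
for some nonconstant rational functions $u$ and $v$.

The description of the poles gives the following three facts, for $\Phi$ and for $\Psi$ alike.
\begin{itemize}
\item The point $\theta$ is the only one whose image has the form $(\infty,\text{finite})$.
\item The point $\bar\theta$ is the only one whose image has the form $(\text{finite},\infty)$.
\item The point $\infty$ is the only one whose image is $(\infty,\infty)$.
\end{itemize}
It follows that $u^{-1}(u(P))=\{P\}$ for each $P\in\{\theta,\bar\theta,\infty\}$. In other words, $u$ is totally ramified at these three points.

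Let $e=\deg u$. Since $F$ factors through $u$, the order $m$ of its pole at $\theta$ is a multiple of $e$. Thus $e\le m<p$. Choose coordinates on the source and on the target of $u$ in which $\theta$ and $u(\theta)$ are $0$, and $\bar\theta$ and $u(\bar\theta)$ are $\infty$. In these coordinates $u(x)=\lambda x^e$ for some $\lambda\ne0$. As $p\nmid e$, every value other than $0$ and $\infty$ has $e$ distinct preimages. The third point of total ramification now forces $e=1$. The same argument gives $\deg v=1$.

Therefore $\Phi=\Psi\circ\mu$ for the M\"obius transformation $\mu=v^{-1}\circ u$. By the three facts above, $\mu$ fixes $\theta$, $\bar\theta$ and $\infty$. So $\mu$ is the identity, and $F=G$.

If $c=d$, then $F=G$ implies $f=g$, because $\varphi_c$ is nonconstant. This contradicts the first assumption. In general, comparing the poles of $F$ and $G$ at $\theta$ shows that $m=m'$ and that $f$ and $g$ have the same leading coefficient. Comparing the poles at $\infty$ then gives $c^m=d^m$. This contradicts the second assumption.
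\end{proof}

\begin{prop}\label{prop:general}
Let $k\ge2$, let $Q$ be a power of a prime $p\ge k$, and let $1\le R\le Q/16$. Let $\omega$ generate $\F_{Q^2}^*$, and for $r\in[R]$ define
\[
A_r=\varphi_{\omega^r}(\F_Q),\qquad B_r=A_r\setminus(A_1\cup\dots\cup A_{r-1}).
\]
Then $|B_r|\ge Q/2$ for all $r$. For $k\le n\le RQ/2$, list $B_1,\dots,B_R$ one after the other and let $\bm\alpha$ consist of the first $n$ points. The $[n,k]_{Q^2}$ RS code $\mathcal C$ with evaluation vector $\bm\alpha$ satisfies
\[
\lcs(\mathcal C)\le8(k-1)^2(2R-1)\qquad\text{and}\qquad\com(\mathcal C)\le8(k-1)^2R^2.
\]
\end{prop}

\begin{proof}
For $r\ne r'$ and $1\le j<k$ we have $0<j|r-r'|<Q\cdot Q/16\le Q^2-1$, so $\omega^{rj}\ne\omega^{r'j}$. Thus the second assumption of Lemma~\ref{lem:rigid} holds for any two different curves. Taking $f=g=x$ in the lemma gives $|A_r\cap A_{r'}|\le8$.

Next, suppose that $\varphi_c(s)=\varphi_c(s')$ for distinct $s,s'\in\F_Q$. Dividing the difference by $s-s'$ gives
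\[
ss'-(s+s')\theta+\theta^2=c^{-1}.
\]
Since $1$ and $\theta$ are linearly independent over $\F_Q$, this determines $ss'$ and $s+s'$, and hence the unordered pair $\{s,s'\}$. So $|A_r|\ge Q-1$, and
\[
|B_r|\ge Q-1-8(R-1)\ge Q/2.
\]

Finally, let $f\ne g$ be nonconstant of degree less than $k$. Apply Lemma~\ref{lem:rigid}, under its first assumption if $r=r'$ and under its second if $r\ne r'$. It shows that $f(\alpha)=g(\beta)$ has at most $8(k-1)^2$ solutions in $B_r\times B_{r'}$. The bounds on $\mathcal C$ follow from Lemma~\ref{lem:blocks}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:general}]
Put $D=8(k-1)^2$, so that $k^2\le D<N\le n$. In the insdel model let
\[
R_0=\left\lfloor\frac{N-1+D}{2D}\right\rfloor\ge1,
\qquad\text{so that}\qquad(2R_0-1)D<N\quad\text{and}\quad R_0\ge\frac N{4D}.
\]
In the permutation model let
\[
R_0=\left\lfloor\sqrt{\frac{N-1}{D}}\right\rfloor\ge1,
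\qquad\text{so that}\qquad R_0^2D<N\quad\text{and}\quad R_0^2\ge\frac N{8D}.
\]
In both cases set $R=\min\{R_0,\lceil\sqrt n\rceil\}$ and $M=\max\{k,16R,\lceil2n/R\rceil\}$. By Bertrand's postulate there is a prime $Q$ with $M\le Q\le2M$. Proposition~\ref{prop:general} then gives a code with the required property over a field of size
\[
Q^2=O\!\left(n+\frac{n^2}{R_0^2}\right).
\]
This is $O(n+k^4n^2/N^2)$ in the first model. In the second it is $O(n+k^2n^2/N)=O(k^2n^2/N)$. The field has $O(n^2)$ elements, so $Q$, $\theta$, $\omega$ and the blocks can all be found in polynomial time by exhaustive search.
\end{proof}

\subsection{Improved construction for dimension two}\label{sec:two}

For $k=2$ we have to bound the intersection of the evaluation set with its images under the maps $z\mapsto az+b$. If the set is a conic in the plane $\F_{Q^2}$, then B\'ezout's theorem allows four common points, which is one too many for $N=4$. We choose a conic on which the four points always satisfy a product relation, and keep only a part of the conic on which that relation is impossible.

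\begin{prop}\label{prop:two}
Let $Q\equiv3\pmod4$ be a prime power, and let $\gamma\in\F_{Q^2}$ satisfy $\gamma^2=-1$. Let $T$ be the set of nonzero squares in $\F_Q$, and put
\[
S=\{s+\gamma s^{-1}:s\in T\}.
\]
Then $|S|=(Q-1)/2$, and every two-dimensional RS code $\mathcal C$ over $\F_{Q^2}$ whose evaluation points belong to $S$ satisfies $\com(\mathcal C)\le3$.
\end{prop}

\begin{proof}
Since $-1$ is not a square in $\F_Q$, the elements $1,\gamma$ form a basis of $\F_{Q^2}$ over $\F_Q$. In this basis
\[
S=\{x+\gamma y: x\in T,\ xy=1\},
\]
which has $|T|=(Q-1)/2$ elements.

We apply Lemma~\ref{lem:blocks} with $R=1$ and $D=3$. For distinct $f,g$ of degree one, the equation $f(\alpha)=g(\beta)$ says that $\beta=a\alpha+b$, where $a\ne0$ and $(a,b)\ne(1,0)$. So it suffices to show that at most three $\alpha\in S$ satisfy $a\alpha+b\in S$.

Write $a=a_1+\gamma a_2$ and $b=b_1+\gamma b_2$. Then
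\[
a(s+\gamma s^{-1})+b=(a_1s+b_1-a_2s^{-1})+\gamma\,(a_2s+b_2+a_1s^{-1}).
\]
If this point lies in $S$, then the product of its two coordinates is $1$. Multiplying by $s^2$, we find that $s$ is a root of
\begin{align*}
P(s)={}&a_1a_2\,s^4+(a_1b_2+a_2b_1)\,s^3+(a_1^2-a_2^2+b_1b_2-1)\,s^2\\
&+(a_1b_1-a_2b_2)\,s-a_1a_2.
\end{align*}
There are three cases.

If $a_1a_2\ne0$, then $P$ is a quartic whose roots have product $-1$. Four distinct roots in $T$ would make $-1$ a square. Hence $P$ has at most three roots in $T$.

If $a_1a_2=0$ and $P$ is not the zero polynomial, then $P$ is $s$ times a polynomial of degree at most two. Hence it has at most two roots in $T$.

Finally, suppose that $P$ is the zero polynomial. The coefficients of $s$ and $s^3$ are the two coordinates of $ab$, so $b=0$. The remaining coefficients give $a_1a_2=0$ and $a_1^2-a_2^2=1$, that is, $a^2=1$. As $(a,b)\ne(1,0)$, we have $a=-1$. But the first coordinate of a point of $-S$ is a nonsquare, so $-S$ and $S$ are disjoint.
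\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:two}]
For $N\ge9$ these are the case $k=2$ of Theorem~\ref{thm:general}. For $4\le N\le8$, let $Q$ be the least odd power of $3$ with $Q\ge2n+1$, and choose any $n$ points of $S$ in Proposition~\ref{prop:two}. The resulting code has $\lcs(\mathcal C)\le\com(\mathcal C)\le3$, and its field has size $Q^2<81(2n+1)^2=O(n^2/N^2)$.
\end{proof}

\begin{remark}
The relation used in the first case has a classical meaning. Over the reals, two rectangular hyperbolas that meet in four points meet in the vertices of a triangle and its orthocenter. On the hyperbola $xy=1$, these are the quadruples whose first coordinates have product $-1$.
\end{remark}

\begin{remark}
Taking for $Q$ the least prime $Q\equiv3\pmod4$ with $Q\ge2n+1$ gives $\qp(n,2,4)\le(4+o(1))n^2$. The packing argument gives $\qi(n,2,4)\ge(1/\sqrt{24}-o(1))n^2$.
\end{remark}

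\section{Matching lower bounds}

We now complete the proofs of Theorems~\ref{thm:two} and~\ref{thm:general}, and then prove Theorem~\ref{thm:sharing}.

\subsection{Lower bounds for RS codes}

Both bounds use only the codewords of degree one, so they hold in every dimension $k\ge2$. The first comes from the fact that a random affine map is likely to send some point of a given set of size $\sqrt q$ back into that set.

\begin{prop}\label{prop:lower}
Let $\mathcal C$ be an $[n,k]_q$ RS code with $k\ge2$, and let $2\le N\le n$.
\begin{enumerate}
\item If $\lcs(\mathcal C)<N$, then $q>n^2/(16(N-1)^2)$.
\item If $\com(\mathcal C)<N$, then $q\ge n^2/N$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first claim we may assume that $q\ge4$, since otherwise $n\le3$ and there is nothing to prove. Let $\ell=\lfloor\sqrt q\rfloor\ge2$. Then
\[
\ell^2\ge q/2\qquad\text{and}\qquad(\ell-1)^2\le q-3.
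\]
Let $m=\lfloor n/\ell\rfloor$, and cut the first $m\ell$ evaluation points into $m$ consecutive blocks of size $\ell$. Say that a map $h(x)=ax+b$ with $a\ne0$ \emph{hits} a block $B$ if $h(\alpha)=\beta$ for some $\alpha,\beta\in B$.

Each of the $\ell^2$ pairs $(\alpha,\beta)\in B^2$ is realized by exactly $q-1$ such maps. Two different pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ are realized together by one map if $\alpha\ne\alpha'$ and $\beta\ne\beta'$, and by none otherwise. By the Bonferroni inequality, the number of maps that hit $B$ is at least
\[
\ell^2(q-1)-\frac{\ell^2(\ell-1)^2}{2}\ge\frac{\ell^2(q+1)}2\ge\frac{q(q+1)}4\ge\frac{q^2}4+1.
\]
So at least $q^2/4$ maps other than the identity hit $B$. There are fewer than $q^2$ maps in all. Hence, if $m\ge1$, some map $h$ other than the identity hits more than $m/4$ of the blocks.

From each of these blocks choose one pair $(\alpha_i,\alpha_j)$ with $h(\alpha_i)=\alpha_j$. Since the blocks are consecutive, the chosen pairs $(i,j)$ increase in both coordinates. They form a common subsequence of the distinct codewords $c_h$ and $c_x$. Thus $m/4<N-1$, and this is also true if $m=0$. It follows that
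\[
n<(m+1)\ell\le4(N-1)\sqrt q,
\]
which proves the first claim.

For the second claim, let $S$ be the set of evaluation points. For each $b\ne0$ we have $|S\cap(S+b)|=\com(c_x,c_{x+b})\le N-1$. Summing over $b$ gives $n(n-1)\le(q-1)(N-1)$. As $N\le n$, this implies $q\ge n(n-1)/(N-1)\ge n^2/N$.
\end{proof}

Every RS code also has $q\ge n$. Proposition~\ref{prop:lower} and the constructions of Section~\ref{sec:constructions} therefore prove Theorems~\ref{thm:two} and~\ref{thm:general}.

\subsection{Optimal share size for anonymous secret sharing}\label{sec:sharing}

We restate the theorem before proving it. Its lower bound uses no algebraic structure, and it holds even if there are only two secrets.

\mainSharing*

\begin{proof}
For the construction we follow \cite{Con}. Let $k=t+1$, and take the code from Theorem~\ref{thm:general} with $\com(\mathcal C)<N$ and $q=O(t^2n^2/N)$. Translating all evaluation points by the same element does not change the code. Since $q\ge n^2/N>n$, we may thus assume that none of them is zero.

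To share a secret $\sigma\in\F_q$, choose $f$ uniformly among the polynomials of degree at most $t$ with $f(0)=\sigma$, and give $f(\alpha_i)$ to party $i$. By interpolation, any $t$ shares are uniform. Since $\com(\mathcal C)<N$, the multiset of any $N$ shares determines $f$, and hence $\sigma$.

For the lower bound, consider any fully anonymous $(t,N,n)$ scheme, and put $q=|\Sigma|$ and $\rho=n/q$. Let $X$ and $Y$ be independent sharings of two different secrets. They never have a common submultiset of size $N$, because that multiset would have to be decoded to both secrets. Let $X_a$ and $Y_a$ count the occurrences of $a\in\Sigma$ in $X$ and in $Y$. Then
\begin{equation}\label{eq:min}
\sum_{a\in\Sigma}\E\min\{X_a,Y_a\}=\E\com(X,Y)<N.
\end{equation}
As $t\ge2$, the shares within one sharing are uniform and pairwise independent. So each of $X_a$ and $Y_a$ has mean $\rho$ and variance at most $\rho$.

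Suppose that $\rho\ge2$. Then $\E|X_a-Y_a|\le\sqrt{2\rho}\le\rho$, and
\[
\E\min\{X_a,Y_a\}=\rho-\tfrac12\,\E|X_a-Y_a|\ge\rho/2.
\]
Summing over $a$ and using \eqref{eq:min} gives $n/2<N$, a contradiction. Hence $\rho<2$. By the Cauchy--Schwarz inequality,
\[
\Pr[X_a\ge1]\ge\frac{(\E X_a)^2}{\E X_a^2}\ge\frac{\rho}{1+\rho}>\frac\rho3,
\]
and the same holds for $Y_a$. By independence, $\E\min\{X_a,Y_a\}>\rho^2/9$. Now \eqref{eq:min} gives $N>q\rho^2/9=n^2/(9q)$, as required.
\end{proof}

\begin{remark}
For $k\ge3$, our results do not determine the field size when $2k-1\le N\le8(k-1)^2$. The threshold of order $k^2$ comes from B\'ezout's theorem in Lemma~\ref{lem:rigid}, and we do not know whether fields of size $O_k(n^2)$ already suffice for $N=O(k)$. We also do not know whether Proposition~\ref{prop:two} has an analogue in characteristic two. Proposition~\ref{prop:general} does apply in that characteristic when $k=2$, but it requires $N\ge9$.
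\end{remark}

\end{document}
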